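\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Xb}{X_{\textnormal{\textsc{Ban}}}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Nbar}{\overline{N}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\NE}{NE}

\title[GV invariants of the Banana manifold in every class]{Genus zero Gopakumar-Vafa invariants of the Banana manifold in every curve class}
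\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the genus 0 Gopakumar-Vafa invariants of the Banana manifold $\Xb\to\PP^1$ on its whole rank 20 lattice of curve classes. They were previously known for classes of degree 0 and 1 over $\PP^1$. The generating function is obtained from one explicit hypergeometric series by a mirror map. The proof connects $\Xb$, by a conifold transition and flops, to a rigid complete intersection in a toric variety. On that threefold, every divisor class of $\Xb$ becomes a combination of toric divisors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $X$ be a smooth projective Calabi-Yau threefold over $\CC$ with $H^1(\mathcal O_X)=0$. We take curve classes in $H_2(X,\ZZ)$ modulo torsion. All invariants of a non-effective class are zero.

\begin{definition}[Katz \cite{katz}]
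For $\beta\neq0$, let $M^X_\beta$ be the moduli space of stable one-dimensional sheaves of class $\beta$ and Euler characteristic 1. The genus 0 Gopakumar-Vafa (GV) invariant $n^0_\beta(X)$ is the Euler characteristic of $M^X_\beta$ weighted by the Behrend function.
\end{definition}

These integers are related to the genus 0 Gromov-Witten invariants $N_\beta(X)$ by
\begin{equation}\label{eq:cover}
N_\beta(X)=\sum_{r\mid\beta}\frac{1}{r^3}\,n^0_{\beta/r}(X).
\end{equation}
This was conjectured by Katz and is now a theorem. Toda \cite[\S6]{toda} showed that if the stable pair series has the Gopakumar-Vafa product form, then its genus 0 exponents are the $n^0_\beta(X)$. The product form, with exponents defined by Gromov-Witten theory, follows from Pardon's theorem \cite{pardon} together with \cite{ip,diw}. See also \cite[Appendix C]{koseki}.

The Banana manifold $\Xb$ has Picard number 20 and is fibered over $\PP^1$ by Abelian surfaces. We call the degree of a curve class over $\PP^1$ its \emph{base degree}. The effective classes of base degree 0 are combinations of three curves $C_1,C_2,C_3$. Morishige \cite{morishige} computed $n^0_\beta(\Xb)$ for $\beta=d_1[C_1]+d_2[C_2]+[C_3]$ by counting sheaves, and obtained the Jacobi form $12\phi_{-2,1}$. By the results just quoted, Bryan's Donaldson-Thomas partition function \cite{bryan} gives all of base degree 0. Pietromonaco \cite{pietromonaco} has recently evaluated base degree 1, as an $E_8$ theta series times an infinite product. We know of no earlier formula for the invariants in any higher base degree.

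In this paper we give a formula that covers every base degree and distinguishes all curve classes (Theorem~\ref{th:main}).

\subsection{Curve classes on the Banana manifold $\Xb$}

\begin{definition}
Let $S\to\PP^1$ be the blow up of $\PP^2$ at the nine base points of a generic pencil of cubics. Then $\Xb$ is the blow up of $S\times_{\PP^1}S$ along the diagonal. We write $\pi_1,\pi_2\colon\Xb\to S$ for the projections, $\Delta$ for the divisor over the diagonal, and $F$ for the class of a fiber of $\Xb\to\PP^1$.
\end{definition}

For $i=1,2$, the curve $C_i$ maps birationally to a nodal fiber under $\pi_i$ and to a node under the other projection. The curve $C_3$ is an exceptional curve of the blow up, and $\Delta\cdot C_3=-1$.

Let $\Lambda$ be the set of the nine triples $\lambda=(\lambda_0,\lambda_1,\lambda_2)\neq(1,1,1)$ of nonnegative integers with sum 3. Let $\delta_a$, $a\in\ZZ/3$, be the unit vectors. Denote the line class and the exceptional classes of $S$ by $h,e_1,\dots,e_9$, and set $e_{10}=e_1$. For $a=0,1,2$ put
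\begin{equation}\label{eq:classes}
\begin{aligned}
s_a&=e_{3a+3}, & R_{2\delta_a+\delta_{a-1}}&=e_{3a+1}-e_{3a+2},\\
R_{3\delta_a}&=e_{3a+2}-e_{3a+3},\quad & R_{2\delta_a+\delta_{a+1}}&=h-e_{3a+1}-e_{3a+2}-e_{3a+4}.
\end{aligned}
\end{equation}
These classes generate $H^2(S,\ZZ)$, and $\sum_\lambda R_\lambda$ is the fiber class. We record a curve class $\beta$ on $\Xb$ by the Laurent monomial
\begin{equation}\label{eq:Q}
Q^\beta\coloneqq y^{\Delta\cdot\beta}\prod_{a}\xi_a^{\pi_1^*s_a\cdot\beta}\eta_a^{\pi_2^*s_a\cdot\beta}
\prod_{\lambda\in\Lambda}u_\lambda^{\pi_1^*R_\lambda\cdot\beta}v_\lambda^{\pi_2^*R_\lambda\cdot\beta}.
\end{equation}
The pullbacks from $S$ span the hyperplane orthogonal to $C_3$ in $H^2(\Xb,\QQ)\cong\QQ^{20}$ (see \cite[\S1.1]{pietromonaco}). Hence $Q^\beta$ determines $\beta$. We grade the variables by
\[
\deg y=1,\qquad \deg\xi_a=\deg\eta_a=5,\qquad
\deg u_\lambda=\deg v_\lambda=\begin{cases}4&\text{if $\lambda=3\delta_a$ for some $a$},\\3&\text{otherwise,}\end{cases}
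\]
and write $\deg\beta\coloneqq\deg Q^\beta$.

\subsection{Main Result}

\begin{notation}
Take a $3\times3$ matrix of variables $z_{ij}$, with $i,j\in\ZZ/3$. We identify a monomial $m$ in these variables with its matrix of exponents $(m_{ij})$.
\begin{itemize}
\item $\cA$ is the set of the 90 cubic monomials that involve at most one variable from each row.
\item Choose one variable in each row. The ten cubic monomials in these three variables form a \emph{triangle}. Its \emph{center} is the product of the variables and its \emph{corners} are their cubes. Its \emph{boundary} is the cycle formed by the nine monomials other than the center. There are 27 triangles.
\item The nine centers
\[
K_a=\prod_iz_{ia},\qquad E_a=\prod_jz_{a+j,j},\qquad O_a=\prod_jz_{a-j,j}
\]
are called \emph{horizontal}. They are the columns, the even permutations and the odd permutations. The other 81 elements of $\cA$ are called \emph{vertical}.
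\item $\lambda(m)_a$ and $\mu(m)_a$ are the degrees of $m$ in the variables of $E_a$ and of $O_a$, respectively. For vertical $m$, both $\lambda(m)$ and $\mu(m)$ lie in $\Lambda$.
\item $Q_m\coloneqq u_{\lambda(m)}v_{\mu(m)}$ for vertical $m$, and
\[
Q_{E_a}\coloneqq\xi_a,\qquad Q_{O_a}\coloneqq\eta_a,\qquad Q_{K_0}\coloneqq y,\qquad Q_{K_1}=Q_{K_2}\coloneqq1.
\]
\end{itemize}
\end{notation}

\begin{definition}
Let $\LL\subset\ZZ^{\cA}$ be the lattice of those $b$ for which each row of the matrix $\sum_mb_mm$ is constant. For $\rho\in\CC^{\cA}$ put $\ell_i(\rho)=\frac13\sum_{m,j}m_{ij}\rho_m$. With $(x)_n=\Gamma(x+n)/\Gamma(x)$ for $n\in\ZZ$, define
\begin{equation}\label{eq:varpi}
\varpi(q;\rho)\coloneqq\sum_{\substack{b\in\LL\\ \ell_0(b),\ell_1(b),\ell_2(b)\geq0}}
\frac{\prod_{i}(1+\ell_i(\rho))_{\ell_i(b)}}{\prod_{m\in\cA}(1+\rho_m)_{b_m}}\;q^b,
\qquad q^b=\prod_{m\in\cA}q_m^{b_m}.
\end{equation}
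\end{definition}

\begin{definition}\label{def:operators}
Write $\partial_m=\partial/\partial\rho_m$. Put $\partial_K=\sum_a\partial_{K_a}$, and define $\partial_E,\partial_O$ likewise. We attach an operator $\cD_H$ to each of eight divisor classes $H$. For $H=F$,
\[
\cD_F\coloneqq\partial_K\partial_E+\partial_E\partial_O+\partial_O\partial_K
-\frac12\sum_{i,j}\bigl(\partial_{K_j}+\partial_{E_{i-j}}+\partial_{O_{i+j}}-\partial_{z_{ij}^3}\bigr)^2.
\]
For $H=\Delta,\ \pi_1^*s_a,\ \pi_2^*s_a$, let $l=K_0,\ E_a,\ O_a$ respectively, and put
\[
\cD_H\coloneqq\frac12\sum_{m}(\partial_m-\partial_l)^2-\frac12\sum_{\{m,m'\}}(\partial_m-\partial_{m'})^2.
\]
Here the first sum runs over the three corners of the triangle with center $l$, and the second over the nine edges of its boundary.
\end{definition}

Our main result is the following.

\begin{theorem}\label{th:main}
The equations
\begin{equation}\label{eq:mirrormap}
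q_m=Q_m\exp\bigl(-\partial_m\log\varpi(q;\rho)\big|_{\rho=0}\bigr),\qquad m\in\cA,
\end{equation}
have a unique solution $q_m=Q_m(1+\text{terms of positive degree})$ with finitely many terms in each degree. For this solution, and for each of the eight classes $H$,
\begin{equation}\label{eq:main}
\sum_{\deg\beta>0}(H\cdot\beta)\bigl(n^0_\beta(\Xb)+n^0_{-\beta}(\Xb)\bigr)\Li_2(Q^\beta)
=\cD_H\log\varpi(q;\rho)\big|_{\rho=0}.
\end{equation}
Moreover, $n^0_\beta(\Xb)=0$ if $\beta\neq0$ and $\deg\beta=0$.
\end{theorem}

\begin{corollary}\label{cor:all}
Every invariant $n^0_\beta(\Xb)$ is determined by finitely many coefficients of Eq.~\eqref{eq:main}.
\end{corollary}

Indeed, at most one of $\pm\beta$ is effective. Also, an effective class $\beta\neq0$ pairs nontrivially with one of the eight classes: either $F\cdot\beta>0$, or $\beta=\sum d_i[C_i]$, where $d_1=\pi_1^*s_0\cdot\beta$, $d_2=\pi_2^*s_0\cdot\beta$ and $\Delta\cdot C_3\neq0$.

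Both signs occur in Eq.~\eqref{eq:main} because $\deg$ is not positive on all curves. For instance, $\deg C_3=-1$.

\begin{remark}
Consider the cubic form $\Phi=\sum_iz_{i0}z_{i1}z_{i2}-\sum_{m}q_m\,m$ in nine variables. For small $q$, expanding the exponential gives
\[
\varpi(q;0)=(2\pi i)^{-6}\int e^{-\Phi}\,d^9z,
\]
where the integral is over the set on which $|z_{i0}|=|z_{i1}|=|z_{i2}|$ and $z_{i0}z_{i1}z_{i2}\geq0$ for all $i$. So Eq.~\eqref{eq:mirrormap} describes a 20-parameter family of cubic sevenfolds that plays the role of a mirror to $\Xb$.
\end{remark}

The formula involves a series inversion, and it is graded by $\deg$ rather than by base degree. In particular it does not display the modular structure of the formulas in \cite{morishige,bryan,pietromonaco}. We make no claim about higher genus.

\subsection{Outline of method}

Mirror theorems for complete intersections distinguish curve classes only by their degrees on divisors of the ambient space. The obvious embedding of $\Xb$ in $\PP^1\times\Bl_{\mathrm{diag}}(\PP^2\times\PP^2)$ sees 4 of the 20 degrees. We construct a model that sees all of them.

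In Section~\ref{sec:setup} we specialize $S$ to the surface $S_0$ with an $I_9$ fiber. This gives a conifold transition from $\Xb$ to a small resolution $\Xt$ of $S_0\times_{\PP^1}S_0$. An open part of $\Xt$ is given by
\[
x_0+x_1+x_2=x_0'+x_1'+x_2',\qquad x_0x_1x_2=x_0'x_1'x_2'=1.
\]
After a common rescaling, the three even and three odd terms of a vanishing $3\times3$ determinant satisfy these equations. In Sections~\ref{sec:geometry} and~\ref{sec:reduction} we use this to show that $\Xt$ is birational to a toric complete intersection $Z$. Every divisor in Eq.~\eqref{eq:Q}, including the diagonal, becomes a sum of toric divisors on $Z$.

In Section~\ref{sec:count} we apply the toric mirror theorem to $Z$. Section~\ref{sec:combinatorics} proves the positivity needed to specialize the resulting series to the variables of $\Xb$. Section~\ref{sec:final} completes the proof and works out the first terms.

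Passing to a toric complete intersection through a conifold transition is the strategy of Batyrev, Ciocan-Fontanine, Kim and van Straten \cite{bcks}. The threefold $Z$ is a crepant resolution of $E^3/(\ZZ/3)^2$, where $E$ is the Fermat cubic curve. Its toric description and its relation to cubic sevenfolds are due to Batyrev and Borisov \cite[\S5]{bb}, following Candelas, Derrick and Parkes \cite{cdp}; see also \cite{ss}. A closely related rational map, from $E^3$ to the self-product of the Hesse pencil, goes back to Schoen \cite{schoen}.

\section{Setup to counting on $\Xt$}\label{sec:setup}

For $\beta\neq0$ we write
\[
\Nbar_\beta(X)\coloneqq N_\beta(X)+N_{-\beta}(X).
\]
We use two results of Li and Ruan.

\begin{theorem}[{\cite[Theorem A and Corollary B.1]{lr}}]\label{th:lr}
\leavevmode
\begin{enumerate}
\item Let $X_0$ be a nodal projective Calabi-Yau threefold with a projective small resolution $Y$ and a projective smoothing $X$. Let $\varphi\colon H_2(Y)\to H_2(X_0)\cong H_2(X)$ be the natural map. For $\beta\neq0$,
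\[
N_\beta(X)=\sum_{\varphi(\gamma)=\beta}N_\gamma(Y),
\]
and the sum is finite.
\item Let $Y\dashrightarrow Y'$ be the flop of an extremal ray on a smooth projective Calabi-Yau threefold. Identify curve classes dually to the strict transform of divisors. Then $N_\gamma(Y)=N_{-\gamma}(Y')$ if $\gamma$ is proportional to the flopped class, and $N_\gamma(Y)=N_\gamma(Y')$ otherwise.
\end{enumerate}
\end{theorem}

A birational map between smooth projective Calabi-Yau threefolds is a composite of such flops \cite{kollar,kawamata}. Therefore the numbers $\Nbar_\gamma$ are birational invariants.

\subsection{The surface $S_0$}

Let $T=\{x_0x_1x_2=1\}\subset(\CC^*)^3$. Let $P\supset T$ be the smooth toric surface with nine invariant curves $B_\lambda$, $\lambda\in\Lambda$, where $x_a$ vanishes to order $\lambda_a-1$ along $B_\lambda$. These curves form a cycle. We have $B_{3\delta_a}^2=-1$, and $B_\lambda^2=-2$ for the other six.

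The function $t=x_0+x_1+x_2$ has polar divisor $\sum B_\lambda=-K_P$. Its zero divisor meets the cycle transversally at one point of each $B_{3\delta_a}$, and nowhere else. Blowing up these three points gives a rational elliptic surface
\[
t\colon S_0\to\PP^1.
\]
The exceptional curves $s_a$ are sections. The strict transforms $R_\lambda$ of the $B_\lambda$ form a fiber of type $I_9$ over $\infty$. There are three further singular fibers, each with one node at a point where $x_0=x_1=x_2$.

Contracting the three disjoint chains $s_a,\ R_{3\delta_a},\ R_{2\delta_a+\delta_{a-1}}$ exhibits $S_0$ as an iterated blow up of $\PP^2$ at nine points. In the resulting basis, the curves $s_a$ and $R_\lambda$ have the classes in Eq.~\eqref{eq:classes}.

\subsection{The conifold transition}

\begin{proposition}\label{prop:conifold}
There is a projective small resolution $\Xt$ of $S_0\times_{\PP^1}S_0$ such that for all $\beta\neq0$,
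\[
\Nbar_\beta(\Xb)=\sum_{\gamma\,:\,Q^\gamma=Q^\beta}\Nbar_\gamma(\Xt).
\]
Here $Q^\gamma$ is defined on $\Xt$ by Eq.~\eqref{eq:Q}, with $\Delta$ the strict transform of the diagonal. The sum is finite.
\end{proposition}

\begin{proof}
Sequences of eight point blow ups of $\PP^2$ are parametrized by a smooth irreducible variety. Restrict to the open set of weak del Pezzo surfaces and blow up the base point of $|-K|$. This gives an irreducible smooth projective family of rational elliptic surfaces, marked by $h,e_1,\dots,e_9$. It contains both $S$ and $S_0$. The members with twelve nodal fibers form a connected open set, so their Banana manifolds are deformation equivalent compatibly with the marking.

Restrict the family to a smooth pointed curve $(U,0)$, with fiber $S_0$ over $0$ and a surface with twelve nodal fibers over every other point. Form the fiber product over $\PP^1\times U$, and let $\mathcal X\to U$ be its blow up along the diagonal.

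Near a node of a fiber of $S_0$, the Morse lemma with parameters writes the elliptic fibration as $\sigma_1\sigma_2+c$, where $c$ is a function on $U$. Near the corresponding point of the diagonal, the fiber product is thus $\{\sigma_1\sigma_2=\sigma_1'\sigma_2'\}\times U$, and the diagonal is constant along $U$. So the blow up commutes with restriction to fibers.

The threefold $S_0\times_{\PP^1}S_0$ is an anticanonical divisor in $S_0\times S_0$. It has $81+3$ nodes, of which 12 lie on the diagonal. Hence the central fiber $X_0$ of $\mathcal X$ has trivial canonical bundle and 72 nodes, and the other fibers are Banana manifolds.

Each of the 72 nodes lies on components $R_\lambda\times R_\mu$ of the fiber over $\infty$. Near such a node, each of these components is a plane in the quadric cone. Blowing up the strict transforms of the 81 components in turn therefore gives a projective small resolution $\Xt\to X_0$.

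The divisor classes in Eq.~\eqref{eq:Q} come from line bundles on $\mathcal X$, so $Q^{\varphi(\gamma)}=Q^\gamma$. Now apply Theorem~\ref{th:lr}(1) to $\beta$ and $-\beta$.
\end{proof}

\section{Geometry}\label{sec:geometry}

\subsection{Geometry of $Z$}

Let $[w_{i0}:w_{i1}:w_{i2}]$, $i\in\ZZ/3$, be coordinates on $(\PP^2)^3$. The cocharacter lattice of this toric variety is
\[
\mathsf N_1=\ZZ^{3\times3}/\{\text{matrices with constant rows}\}.
\]
Let $\mathsf N\subset\mathsf N_1$ be the index 3 sublattice on which the sum of the entries is divisible by 3. Its torus $T_{\mathsf N}$ consists of pairs $(w,\theta)$ with $\theta^3=\prod_{i,j} w_{ij}\neq0$, modulo rescaling a row of $w$ and $\theta$ by the same factor. We will use the characters
\begin{equation}\label{eq:x}
x_a=\theta^{-1}\prod_jw_{a+j,j},\qquad x_a'=\theta^{-1}\prod_jw_{a-j,j}.
\end{equation}
Their values on $m\in\cA\subset\mathsf N$ are $\lambda(m)_a-1$ and $\mu(m)_a-1$.

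Each of the 27 triangles spans a three-dimensional cone in the fan of $(\PP^2)^3$. Assign height $\sum_{i,j} m_{ij}^2$ to a vertical $m$ and height 0 to a horizontal $m$. These heights induce a regular subdivision of every cone of the fan. On the triangles it has the following form.
\begin{itemize}
\item A triangle with vertical center is cut into nine small triangles by lines parallel to its sides.
\item A triangle with horizontal center is cut into nine small triangles by joining the center to the boundary points. Indeed, the heights along a side are $9,5,5,9$, and strict convexity across the spokes reads $9+5>2\cdot5$ and $5+5>9+0$.
\end{itemize}
Call the resulting two-dimensional simplicial complex $\Sigma$. Its vertex set is $\cA$, and the cones over its simplices are smooth with respect to $\mathsf N$.

Refine the subdivided fan projectively, leaving its smooth cones unchanged \cite[Theorem 11.1.9]{cls}. We obtain a smooth projective toric sixfold $V$ with torus $T_{\mathsf N}$, and a toric morphism $f\colon V\to(\PP^2)^3$. Let $L_0,L_1,L_2$ be the pullbacks of the hyperplane classes, and let $D_m$ be the invariant divisor of $m\in\cA$. We use the same symbols for their restrictions to the following subvariety.

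\begin{definition}
Let $\Pi\cong(\PP^1)^3\subset(\PP^2)^3$ be defined by $w_{i0}+w_{i1}+w_{i2}=0$ for all $i$. Put $Z\coloneqq f^{-1}(\Pi)$.
\end{definition}

\begin{lemma}\label{lem:Z}
\leavevmode
\begin{enumerate}
\item $Z$ is a smooth irreducible threefold, transverse to all torus orbits of $V$.
\item The boundary orbits that meet $Z$ are those of the simplices of $\Sigma$, and each of them meets $Z$ in an irreducible set. In particular the $D_m$ are prime divisors on $Z$, and $Z\setminus T_{\mathsf N}=\bigcup_m D_m$.
\item On $Z$ we have $L_i\sim\sum_mm_{ij}D_m$ for every $j$, and $\sum_iL_i\sim\sum_mD_m$. The canonical bundle of $Z$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Each orbit of $V$ maps smoothly onto an orbit of $(\PP^2)^3$, and $\Pi$ is transverse to the orbits of $(\PP^2)^3$. This gives smoothness and transversality. The dense open set $Z\cap T_{\mathsf N}$ is the triple cover $\theta^3=\prod w_{ij}$ of an open part of $\Pi$. It is irreducible because $\prod w_{ij}$ has simple zeros on $\Pi$.

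At a point of $\Pi$, at most one coordinate in each row vanishes. So $\Pi$ meets exactly the orbits of the faces of the 27 cones, and it meets each in an irreducible set. The orbits of $V$ over the boundary orbits among these are the orbits of the simplices of $\Sigma$. They map with connected fibers, since $\mathsf N$ and any one matrix unit generate $\mathsf N_1$. This proves (2).

Every row of $m\in\cA$ has a zero entry, so $w_{ij}$ vanishes to order $m_{ij}$ along $D_m$. This is the first relation in (3). The second follows because $x_0$ has divisor $\sum_m(\lambda(m)_0-1)D_m$. Adjunction then gives $K_Z\sim0$.
\end{proof}

\subsection{Intersection numbers on $Z$}

We name the following divisors on $Z$:
\begin{equation}\label{eq:dictionary}
F=\sum_{m\text{ vertical}}D_m,\qquad\Delta=D_{K_0},\qquad\pi_1^*s_a=D_{E_a},\qquad\pi_2^*s_a=D_{O_a}.
\end{equation}
Proposition~\ref{prop:birational} will justify the names.

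\begin{lemma}\label{lem:numbers}
For each of the eight divisors $H$ in Eq.~\eqref{eq:dictionary},
\[
\cD_H=\frac12\sum_{m,m'\in\cA}(H\cdot D_m\cdot D_{m'})\,\partial_m\partial_{m'}.
\]
\end{lemma}

\begin{proof}
Let $l$ be horizontal. The surface $D_l\subset Z$ lies over a point of $\Pi$. It is the toric surface given by the star of $l$ in $\Sigma$, which is $P$. The nine $D_m$ with $m$ on the boundary of the triangle cut out the nine invariant curves. By adjunction, $D_l|_{D_l}$ is minus their sum. All other $D_m$ are disjoint from $D_l$. The intersection form of $P$ now gives the formula for $H=D_l$.

For $H=F$ we use $F\sim\sum_iL_i-\sum_{l\text{ horizontal}}D_l$. First let $m\neq m'$. Then $D_m\cap D_{m'}$ is empty unless $\{m,m'\}$ is an edge of $\Sigma$. There are three kinds of edges.
\begin{itemize}
\item The edge is interior to a triangle with vertical center. The curve $D_m\cap D_{m'}$ is contracted by $f$ and meets no horizontal $D_l$. So $F$ has degree 0 on it.
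\item The edge lies on a side of a triangle. The curve maps birationally onto a line $\PP^1\times\mathrm{pt}\times\mathrm{pt}$ in $\Pi$, up to the order of the factors. So $\sum L_i$ has degree 1 on it. Exactly one of the three triangles containing this side has horizontal center. So $F$ has degree $1-1=0$.
\item The edge is $\{l,m\}$ with $l$ horizontal. Since $F|_{D_l}=-K_P$, the degree is 1 if $m$ is a corner and 0 otherwise.
\end{itemize}
These are the off-diagonal coefficients of $\cD_F$. Here the products of two horizontal derivatives of different types cancel, because the two monomials share exactly one variable.

It remains to compare the diagonal coefficients. Let $\phi$ be a real matrix with zero row sums, and put $\phi(m)=\sum_{i,j}\phi_{ij}m_{ij}$. Then $\sum_m\phi(m)D_m=0$ in $H^2(Z,\RR)$. So the vector $(\phi(m))_m$ is in the kernel of the matrix $(F\cdot D_m\cdot D_{m'})$. It is also in the kernel of the symmetric matrix of $\cD_F$, because each first order operator in the definition of $\cD_F$ is the derivative along a vector of $\LL$. The difference of the two matrices is diagonal. For each $m$ some $\phi$ has $\phi(m)\neq0$, so the difference is zero.
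\end{proof}

\section{Reduction to counting on $Z$}\label{sec:reduction}

\begin{proposition}\label{prop:birational}
The characters in Eq.~\eqref{eq:x} define a birational map $Z\dashrightarrow\Xt$. It takes the divisors in Eq.~\eqref{eq:dictionary} to the divisors of the same name, where $F$ is the fiber over $\infty$. For vertical $m$, it takes $D_m$ to the strict transform of $R_{\lambda(m)}\times R_{\mu(m)}$.
\end{proposition}

\begin{proof}
We have $x_0x_1x_2=x_0'x_1'x_2'=1$. On $Z$ the matrix $w$ annihilates the vector $(1,1,1)$, so
\[
(x_0+x_1+x_2)-(x_0'+x_1'+x_2')=\theta^{-1}\det w=0.
\]
Thus $(x,x')$ maps $Z\cap T_{\mathsf N}$ to the open set $T\times_{\PP^1}T\subset S_0\times_{\PP^1}S_0$.

Suppose $(w,\theta)$ and $(\tilde w,\tilde\theta)$ have the same image, and $w$ has rank 2. In the matrix $(\tilde w_{ij}/w_{ij})$, the products along all six permutations are equal. Hence its $2\times2$ minors vanish, and $\tilde w$ is obtained from $w$ by rescaling rows and columns. Both matrices have kernel spanned by $(1,1,1)$, so the column factors are all equal. We may therefore assume $\tilde w=w$, and then $\tilde\theta=\theta$ by Eq.~\eqref{eq:x}. So the map is generically injective. Its source and target are irreducible threefolds, so it is birational. Since $Z$ and $\Xt$ have trivial canonical bundles, $Z\dashrightarrow\Xt$ is an isomorphism in codimension 1. We use it to identify their prime divisors.

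A prime divisor other than the $D_m$ meets $T_{\mathsf N}$, so both projections to $P$ send its generic point into $T$. Along $D_m$, the function $x_a$ has order $\lambda(m)_a-1$. It follows that the pullbacks of $B_\lambda$ under the two projections $\Xt\to P$ are
\begin{equation}\label{eq:pullback}
\sum_{\lambda(m)=\lambda}D_m\qquad\text{and}\qquad\sum_{\mu(m)=\lambda}D_m.
\end{equation}
Hence each of the 81 components $R_\lambda\times R_\mu$ of the reduced fiber over $\infty$ is some $D_m$ with $\lambda(m)=\lambda$ and $\mu(m)=\mu$. This $m$ is vertical, since for horizontal $m$ one of $\lambda(m),\mu(m)$ equals $(1,1,1)$. There are 81 vertical monomials, so all of them occur.

The pullback of $B_{3\delta_a}$ to $S_0$ is $R_{3\delta_a}+s_a$. Removing the vertical terms from Eq.~\eqref{eq:pullback} leaves $\pi_1^*s_a=D_{E_a}$ and $\pi_2^*s_a=D_{O_a}$.

Finally, consider the generic point of $D_{K_0}$. There the $x_a$ and $x_a'$ are units. Also $w_{i0}=0$, so $w_{i1}/w_{i2}=-1$ for all $i$. Therefore
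\[
\frac{x_a}{x_a'}=\frac{w_{a+1,1}}{w_{a+1,2}}\cdot\frac{w_{a+2,2}}{w_{a+2,1}}=1.
\]
So $D_{K_0}$ maps into the diagonal. The resolution $\Xt$ is small, so $D_{K_0}=\Delta$.
\end{proof}

A curve class $\gamma$ on $Z$ gives a vector $b=(D_m\cdot\gamma)_m$, which lies in $\LL$ by Lemma~\ref{lem:Z}(3). For $b\neq0$, let $N_b(Z)$ be the sum of the $N_\gamma(Z)$ with this vector. The sum is finite, because the span of the $D_m$ contains an ample class. Put
\[
Q^b\coloneqq\prod_{m\in\cA}Q_m^{b_m},\qquad\deg b\coloneqq\sum_{m\in\cA}b_m\deg Q_m.
\]
Proposition~\ref{prop:birational} says that $Q^b=Q^\gamma$. Together with Proposition~\ref{prop:conifold} and the birational invariance of $\Nbar$, this gives the following.

\begin{corollary}\label{cor:reduction}
For every $\beta\neq0$ we have the finite sum
\[
\Nbar_\beta(\Xb)=\sum_{b\in\LL\,:\,Q^b=Q^\beta}\bigl(N_b(Z)+N_{-b}(Z)\bigr).
\]
\end{corollary}

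\section{Counting curves on $Z$}\label{sec:count}

We use the toric mirror theorem in the form that needs no positivity of $-K_V$. It combines Givental's theorem \cite{givental} with the quantum Lefschetz theorem \cite{cg}; see \cite[\S5]{ccit} and \cite[Theorem 1.1]{coates}.

\begin{theorem}\label{th:mirror}
Let $V$ be a smooth projective toric variety with invariant prime divisors $D_n$. Let $Z\subset V$ be the smooth zero locus of a regular section of a sum of nef line bundles $L_i$. Put
\[
I(\hbar)=\sum_{b\in\NE(V)}q^b\,\hbar^{(\sum L_i-\sum D_n)\cdot b}\,
\frac{\prod_i(1+L_i/\hbar)_{L_i\cdot b}}{\prod_n(1+D_n/\hbar)_{D_n\cdot b}}\bigg|_Z,
\]
where the sum runs over integral classes. Then $-\hbar I(-\hbar)$ lies on Givental's Lagrangian cone of $Z$, with the Novikov variables of $Z$ pushed forward to $V$.
\end{theorem}

The group $H_2(V,\ZZ)$ is the lattice of relations among the rays of the fan. The relations supported on $\cA$ form $\LL$, and $L_i\cdot b=\ell_i(b)$ for $b\in\LL$.

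Define the \emph{negative support} of $b\in\LL$ to be $\{m:b_m<0\}$. For $b_m<0$ we have
\begin{equation}\label{eq:negative}
\frac{1}{(1+\rho_m)_{b_m}}=\rho_m(\rho_m-1)\cdots(\rho_m+b_m+1).
\end{equation}
If the negative support of $b$ is empty or a simplex of $\Sigma$, then $b\in\NE(V)$. Indeed, every nef class is a nonnegative combination of the invariant divisors whose rays lie outside a given cone.

Put
\[
\tau_m\coloneqq\partial_m\log\varpi\big|_{\rho=0},\qquad\hat q^{\,b}\coloneqq q^b\exp\Bigl(\sum_mb_m\tau_m\Bigr).
\]

\begin{proposition}\label{prop:Z}
For each of the eight classes $H$, we have in the Novikov ring of $V$
\[
\sum_{0\neq b\in\LL}(H\cdot b)\,N_b(Z)\,\hat q^{\,b}=\cD_H\log\varpi\big|_{\rho=0}.
\]
\end{proposition}

\begin{proof}
Let $n$ be a ray of $V$ that is not in $\cA$. Then $D_n|_Z=0$ by Lemma~\ref{lem:Z}. So the terms of $I$ with $D_n\cdot b<0$ vanish, and every curve in $Z$ has degree 0 on $D_n$. Thus $I$ and the cone are both defined over the subring of the Novikov ring in which $D_n\cdot b\geq0$ for all such $n$.

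On this subring, setting $q^b=0$ whenever some $D_n\cdot b>0$ is a continuous ring homomorphism. It fixes the Novikov variables of $Z$, so it preserves the cone. We may therefore restrict the sum defining $I$ to $b\in\LL$.

For $b\in\LL$ we have $\sum_i\ell_i(b)=\sum_mb_m$, so the leading power of $\hbar$ disappears. We also have $L_i=\ell_i(D)$ on $Z$, where $D=(D_m)_{m\in\cA}$. By Eq.~\eqref{eq:negative} and Lemma~\ref{lem:Z}(2), a term of $\varpi(q;D/\hbar)$ vanishes unless its negative support is empty or a simplex of $\Sigma$. In that case $b\in\NE(V)$. Hence
\[
I=\varpi(q;D/\hbar)=I_0\bigl(1+\tau/\hbar+O(\hbar^{-2})\bigr),\qquad I_0=\varpi(q;0),\quad\tau=\sum_m\tau_mD_m.
\]

A point of the cone of this shape is a scalar multiple of the $J$-function at $\tau$. For a Calabi-Yau threefold this means \cite[\S10.3]{ck}
\[
I/I_0=e^{\tau/\hbar}\Bigl(1+\hbar^{-2}\sum_{\gamma\neq0}N_\gamma(Z)\,q^\gamma e^{\tau\cdot\gamma}\,[\gamma]+O(\hbar^{-3})\Bigr),
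\]
where $[\gamma]\in H^4(Z)$ is Poincar\'e dual to $\gamma$. Take the coefficient of $\hbar^{-2}$ in $\log I$, multiply by $H$, and integrate over $Z$. This gives the left side of the proposition. By Taylor's formula and Lemma~\ref{lem:numbers}, it also gives the right side.
\end{proof}

\section{Combinatorics}\label{sec:combinatorics}

The lattice $\LL$ has rank 84, so the substitution $q^b\mapsto Q^b$ has a large kernel. We now show that it is nevertheless defined on the series we need.

Call $\nu\subset\cA$ \emph{admissible} if it has one element, or if it is a pair $\{m,m'\}$ such that $\partial_m\partial_{m'}$ has nonzero coefficient in some $\cD_H$. By Definition~\ref{def:operators}, an admissible pair is one of the following:
\begin{itemize}
\item an edge of $\Sigma$ in a triangle with center $K_0$, $E_a$ or $O_a$;
\item an edge $\{z_{ij}^3,K_j\}$ with $j\neq0$.
\end{itemize}
Put
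\[
\cC_\nu\coloneqq\{b\in\LL\otimes\RR\ :\ b_m\geq0\text{ for all }m\notin\nu\}.
\]

\begin{lemma}\label{lem:positive}
If $\nu$ is admissible, then $\deg b>0$ for all $b\in\cC_\nu\setminus\{0\}$.
\end{lemma}

\begin{proof}
Put $\omega(m)=6\deg Q_m$. Its values are as follows, where $z,z'$ denote variables in different rows.
\[
\begin{array}{l|c}
m&\omega(m)\\\hline
z^3&48\\
z^2z',\ \text{different columns}&42\\
z^2z',\ \text{same column}&36\\
\text{vertical centers}&36\\
E_a,\ O_a&30\\
K_0&6\\
K_1,\ K_2&0
\end{array}
\]
For a matrix $\phi$ with zero row sums and $b\in\LL\otimes\RR$, we have
\begin{equation}\label{eq:residual}
6\deg b=\sum_m\bigl(\omega(m)-\phi(m)\bigr)b_m.
\end{equation}
So it suffices to find $\phi$ with three properties: $\phi\leq\omega$ on $\cA$; the set $\nu'$ where equality holds contains $\nu$; and no nonzero element of $\LL\otimes\RR$ is supported on $\nu'$. We use the following six matrices, each listed with its set $\nu'$.
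\begingroup\allowdisplaybreaks
\begin{align*}
\phi_1&=\begin{pmatrix}16&-8&-8\\4&-2&-2\\-14&7&7\end{pmatrix}
&&\{z_{00}^3,\ z_{00}^2z_{10},\ K_0\}\\
\phi_2&=\begin{pmatrix}12&-6&-6\\12&-6&-6\\-18&9&9\end{pmatrix}
&&\{z_{00}^2z_{10},\ z_{00}z_{10}^2,\ K_0\}\\
\phi_3&=\begin{pmatrix}16&-11&-5\\-11&10&1\\-5&1&4\end{pmatrix}
&&\{z_{00}^3,\ z_{00}^2z_{11},\ E_0\}\cup\{K_1,K_2\}\\
\phi_4&=\begin{pmatrix}14&-13&-1\\-13&14&-1\\-1&-1&2\end{pmatrix}
&&\{z_{00}^2z_{11},\ z_{00}z_{11}^2,\ E_0\}\cup\{K_1,K_2\}\\
\phi_5&=\begin{pmatrix}14&-7&-7\\8&-4&-4\\-22&11&11\end{pmatrix}
&&\{z_{00}^2z_{10}\}\cup\{K_1,K_2\}\\
\phi_6&=\begin{pmatrix}11&-7&-4\\11&-7&-4\\-22&14&8\end{pmatrix}
&&\{z_{00}z_{10}z_{21}\}\cup\{K_1,K_2\}
\end{align*}
\endgroup

We first check the inequality and the sets $\nu'$. The values on $K_0,K_1,K_2$ are the column sums. These are $(6,-3,-3)$ for $\phi_1,\phi_2$ and zero for the others. A monomial containing a variable whose entry is negative has $\phi(m)\leq30$, and $\phi(m)\leq21$ if it is a permutation. Such a monomial, if it is not a column, therefore has $\phi(m)<\omega(m)$. What remains are the monomials in the at most five variables with positive entry. These are compared directly with the table.

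Next we check that $\nu'$ supports no relation. For $\phi_1$ and $\phi_2$, the elements of $\nu'$ are linearly independent and are supported in one column. So no nontrivial combination of them has constant rows.

In the other cases a relation is a matrix $A+c_1K_1+c_2K_2$ with constant rows, where $A$ is a combination of the elements in the first pair of braces. The rows of $A$ differ from each other by constants. Each row has two zero entries, so any two rows have a zero in the same place. Hence the rows are equal, and $A$ is a multiple of some $K_j$. In the four cases listed this forces $A=0$, and then all coefficients vanish.

Finally we use symmetry. We may permute the rows of any $\phi_r$. For $r\geq3$ we may also permute the columns, because the column sums vanish and $\omega$ is invariant away from the $K_j$. This moves the first part of $\nu'$ and leaves the part $\{K_1,K_2\}$ in place, and the arguments above still apply. The resulting sets cover the following:
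\begin{itemize}
\item from $\phi_1,\phi_2$, all small triangles with vertex $K_0$;
\item from $\phi_3,\phi_4$, all small triangles with vertex $E_a$ or $O_a$;
\item from $\phi_3$, all pairs $\{z_{ij}^3,K_j\}$ with $j\neq0$;
\item from $\phi_5,\phi_6$, all remaining single monomials.
\end{itemize}
So every admissible set is covered.
\end{proof}

Let $\cC$ be the sum of the cones $\cC_\nu$ over all admissible $\nu$. It is a rational polyhedral cone. It lies in $\NE(V)$, because admissible sets are simplices of $\Sigma$.

\begin{corollary}\label{cor:finite}
The degree is positive on $\cC\setminus\{0\}$, and $\cC\cap\LL$ has finitely many elements in each degree. The series $\tau_m$ and $\cD_H\log\varpi|_{\rho=0}$ lie in $\QQ[[\cC\cap\LL]]$ and have no constant term.
\end{corollary}

\begin{proof}
The first statement follows from Lemma~\ref{lem:positive}. By Eq.~\eqref{eq:negative}, a vector $b$ contributes to $\varpi$, $\partial_m\varpi$ or $\cD_H\varpi$ at $\rho=0$ only if its negative support is contained in an admissible set. The term $b=0$ of $\varpi$ is 1. The series in question are polynomials in $\partial_m\varpi/\varpi$ and $\cD_H\varpi/\varpi$ without constant term.
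\end{proof}

\section{Computing the invariants of $\Xb$}\label{sec:final}

\subsection{Proof of Theorem~\ref{th:main}}

By Corollary~\ref{cor:finite}, we may substitute any series
\[
q_m=Q_m(1+\text{terms of positive degree})
\]
with finitely many terms in each degree into the $\tau_m$. The result up to degree $d$ depends only on the ratios $q_m/Q_m$ up to degree $d-1$. Hence Eq.~\eqref{eq:mirrormap} has a unique solution of this form. It is found by iteration, starting from $q_m=Q_m$.

The substitution $q^b\mapsto\hat q^{\,b}$ is an automorphism of $\QQ[[\NE(V)\cap\LL]]$. By Corollary~\ref{cor:finite}, it restricts to an automorphism of $\QQ[[\cC\cap\LL]]$. The right side of Proposition~\ref{prop:Z} lies in this subring. Therefore
\begin{equation}\label{eq:support}
(H\cdot b)\,N_b(Z)=0\qquad\text{for }b\notin\cC.
\end{equation}
We can now substitute the solution of Eq.~\eqref{eq:mirrormap} into Proposition~\ref{prop:Z}. This sends $\hat q^{\,b}$ to $Q^b$, so
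\[
\cD_H\log\varpi\big|_{\rho=0}=\sum_{0\neq b\in\cC\cap\LL}(H\cdot b)\,N_b(Z)\,Q^b.
\]

Let $\beta$ satisfy $H\cdot\beta\neq0$ and $\deg\beta\geq0$, and let $Q^b=Q^\beta$. Then $H\cdot b=H\cdot\beta$ and $\deg(-b)\leq0$. So $N_{-b}(Z)=0$ by Eq.~\eqref{eq:support}. If $\deg\beta=0$, then $N_b(Z)=0$ as well. Corollary~\ref{cor:reduction} now gives
\[
\cD_H\log\varpi\big|_{\rho=0}=\sum_{\deg\beta>0}(H\cdot\beta)\,\Nbar_\beta(\Xb)\,Q^\beta.
\]
By Eq.~\eqref{eq:cover}, this is Eq.~\eqref{eq:main}.

Corollary~\ref{cor:reduction} also gives $\Nbar_\beta(\Xb)=0$ whenever $\deg\beta=0$ and some $H\cdot\beta\neq0$. As explained after Corollary~\ref{cor:all}, the last condition holds for every nonzero effective class. So $N_\beta(\Xb)=0$ for all nonzero classes of degree 0. By Eq.~\eqref{eq:cover}, the same is true of $n^0_\beta(\Xb)$. \qed

\subsection{The first terms}

We work out Eq.~\eqref{eq:main} in degree 1, where the mirror map does not yet contribute. The relevant vectors $b$ can be read off from Eq.~\eqref{eq:residual}. We write $[m]$ for the basis vectors of $\ZZ^{\cA}$.

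For $H=\Delta$ there are ten contributing vectors, all with $Q^b=y$. The vector $[K_0]+[K_1]+[K_2]$ contributes $D_{K_0}^3=3$. Each of the nine boundary edges of the triangle with center $K_0$ gives a vector such as
\[
[K_0]+[z_{00}^2z_{21}]+[z_{00}^2z_{22}]-[z_{00}^3]-[z_{00}^2z_{10}],
\]
which contributes 1. The total is $12y$. Since $y=Q^{-[C_3]}$, we find $n^0_{[C_3]}(\Xb)=12$. This is the constant term of the formula in \cite{morishige}.

For $H=F$ there are 18 contributing vectors, one for each corner of a triangle with center $E_a$ or $O_a$. A typical one is
\[
[z_{00}^2z_{11}]+[z_{00}^2z_{22}]-[z_{00}^3]-[E_0].
\]
Each contributes 1. The monomials $Q^b$ are those of the 18 sections $e_{3a+3}\times_{\PP^1}e_{3a'+2}$ and $e_{3a+2}\times_{\PP^1}e_{3a'+3}$ of $\Xb\to\PP^1$. Each of these classes therefore has invariant 1, in agreement with \cite{pietromonaco}.

\end{document}
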